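\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Proposition}
\begin{document}

\begin{center}
{\large\bf SYMPLECTIC HIERARCHY \\[2mm]
AND A COMPLETE SET OF INVARIANTS \\[2mm] OF 3D FLUID FLOW}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}

A frozen-in field and an advected scalar make the particle motion of a three dimensional fluid Hamiltonian on space-time wherever the potential vorticity is not zero. Taking each Liouville density as the next Hamiltonian function produces a hierarchy of such structures. For an open dense set of data, the integral moments of the first four Hamiltonian functions are shown to be a complete set of invariants: they determine the density, the field and the scalar up to a unique relabelling of particles. The first three functions never suffice. On closed manifolds the determination is H\"older stable with every exponent below one. The hierarchy yields all Lagrangian invariants and all relabelling symmetries of the flow. For compressible non-isentropic magnetohydrodynamics, the generic coadjoint orbits are identified with the level sets of the moments.

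\section{Introduction}

An ideal fluid moves its frozen-in fields by diffeomorphisms, and this gives rise to a large supply of conserved integrals. A list of such integrals is complete if two configurations on which it takes the same values must differ by a relabelling of particles. Finding complete lists is a basic problem of geometric hydrodynamics \cite{ak}.

G\"umral \cite{g97} showed that a frozen-in field ${\bf B}$ and an advected scalar $\varphi$ with ${\bf B}\cdot\nabla\varphi\neq0$ define a symplectic form on space-time for which the particle motion is Hamiltonian. Assuming a second symmetry, he generated infinitely many invariants and argued that the associated symmetries make up the relabelling algebra; see also \cite{g98}. The non-degeneracy condition fails somewhere on every closed manifold, on every closed field line and at every zero of ${\bf B}$. Completeness of the invariants was not established.

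Hierarchies obtained by iterating Ertel's theorem are well known \cite{ty,pm}. Anco and Webb \cite{aw} found hierarchies from which no further invariants can be generated, Hameiri \cite{ham} derived lists of magnetohydrodynamic Casimirs, and Shevyakov \cite{sh} classified the local conservation laws of all orders of the Euler equations. These works determine which invariants exist. Invariants that separate generic orbits are known in two dimensions, where the moments of vorticity must be refined by means of a Reeb graph \cite{ikm,ik}. In three dimensions, every regular integral invariant of the vorticity is a function of helicity \cite{ept}, and every regular Casimir of incompressible magnetohydrodynamics is a function of the magnetic and cross helicities \cite{kpy}. These are far from separating orbits.

In this work we shall show that in the setting of \cite{g97}, where a scalar accompanies the field, generic configurations are completely classified by the integrals
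\begin{equation}
I_{n}=\int_M\varphi_0^{n_0}\varphi_1^{n_1}\varphi_2^{n_2}\varphi_3^{n_3}\,\rho\,dV\;,\qquad
\varphi_k=(\rho^{-1}{\bf B}\cdot\nabla)^k\varphi\;, \label{mom}
\end{equation}
where $\rho$ is the density and $n_0,\dots,n_3$ are non-negative integers. Neither non-degeneracy nor a second symmetry will be assumed, and the field lines may be knotted or chaotic. We shall prove that the differential order three is optimal and that the classification is stable. We shall then classify the generic coadjoint orbits of ideal compressible magnetohydrodynamics. To our knowledge no complete set of invariants was previously known for generic data of either system.

Two ideas are borrowed from the reconstruction of dynamical systems. Takens \cite{tak} showed that sufficiently many derivatives of a generic function along a generic vector field embed the manifold. Botvinick-Greenhouse, Martin and Yang \cite{bmy} showed that an invariant measure, written in one more delay coordinate than an embedding requires, determines a map up to topological conjugacy. In our setting that count would call for eight functions. We shall need only four, although four functions do not in general embed $M$.

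\section{Fluids with Frozen-in Fields}

\subsection{Kinematic Setting}

Let $M$ be a compact connected oriented Riemannian three-manifold, such as a bounded domain or a periodic box. We call it closed if it has no boundary. All fields are smooth, and spaces of fields carry the $C^\infty$ topology. By {\em data} we mean a triple $a=(\rho,{\bf B},\varphi)$ with $\rho>0$ and $\nabla\cdot{\bf B}=0$. Equivalently, data consist of the mass measure $\mu=\rho\,dV$, the $\mu$-divergence-free vector field $b=\rho^{-1}{\bf B}\cdot\nabla$, and the function $\varphi$. A diffeomorphism $g$ acts by pulling back these three objects, and $a,a'$ are {\em equivalent} if $g^*a'=a$ for some $g$. When $\rho=\rho'=1$, such a $g$ preserves volume.

Let $u={\bf u}\cdot\nabla$ be a time-dependent velocity field tangent to the boundary, with flow $g_t$. The equations
\begin{equation}
\frac{\partial\rho}{\partial t}+\nabla\cdot(\rho{\bf u})=0\;,\quad
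\frac{\partial{\bf B}}{\partial t}=\nabla\times({\bf u}\times{\bf B})\;,\quad
\frac{\partial\varphi}{\partial t}+{\bf u}\cdot\nabla\varphi=0 \label{frozen}
\end{equation}
say that $g_t^*a(t)=a(0)$. Hence each $\varphi_k=b^k\varphi$ is advected and each $I_n$ is conserved. More generally, equivalent data have the same $I_n$.

\subsection{Dynamical Examples}

For the incompressible Euler equations $\rho=1$, the field ${\bf B}$ is the vorticity, $\varphi$ is a passive tracer and $\varphi_1$ is its potential vorticity. For a barotropic gas the same holds with variable $\rho$. In ideal magnetohydrodynamics ${\bf B}$ is the magnetic field and $\varphi$ is the specific entropy. The force acting on the fluid will play no role before section 5.

\section{Hierarchy of Symplectic Structures}

The construction of \cite{g97} can be applied to each $\varphi_k$. By eqs(\ref{frozen}), the two-forms
\begin{equation}
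\Omega_k=-(\nabla\varphi_k+{\bf u}\times{\bf B})\cdot d{\bf x}\wedge dt+i({\bf B})\,dV
\end{equation}
on space-time are closed and satisfy
\begin{equation}
i(\partial_t+u)\,\Omega_k=d\varphi_k\;,\qquad
\tfrac12\,\Omega_k\wedge\Omega_k=-\varphi_{k+1}\,\rho\,dV\wedge dt\;. \label{ham}
\end{equation}
Up to sign, the Liouville density per unit mass of one structure is thus the Hamiltonian function of the next. We collect these functions in the maps
\[
\Phi_N=(\varphi_0,\dots,\varphi_N):M\to R^{N+1}\;.
\]
Using a term from control theory, we call the data {\em observable} if some $\Phi_N$ is an embedding. We call them {\em weakly observable} if some $\Phi_N$ is an injective immersion on $M_B=\{{\bf B}\neq0\}$. Both properties persist when $N$ is increased, and we always take $N\geq3$. The following is the version of Takens' theorem that we need.

\begin{theorem}
(1) For every $\rho$ and ${\bf B}$, the data are weakly observable for a residual set of $\varphi$.

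(2) Observable data form an open dense set. Any data can be made observable by a small change of $\varphi$ and the addition of a small curl to ${\bf B}$.
\end{theorem}

{\bf Proof:} We use the following transversality argument. Let $T(e,z)\in R^m$ depend smoothly on a point $z$ of a manifold $Z$ and affinely on finite jets of a field $e$, and let $T(\cdot,z)$ be onto for each $z$. If $\Sigma\subset R^m$ is an algebraic set of codimension greater than $\dim Z$, then $T(e,\cdot)$ misses $\Sigma$ for a residual set of $e$. Indeed, over a compact part of $Z$ this condition is open. Near that part, $T$ is already a submersion when $e$ runs over a suitable finite dimensional affine space through any given field. There $T^{-1}(\Sigma)$ has smaller dimension than the affine space and so projects to a null set in it, which gives density.

At $x\in M_B$ the functionals $\varphi\mapsto b^k\varphi(x)$ have different differential orders and are therefore independent. The same is true of $\varphi\mapsto v(b^k\varphi)$ for a unit vector $v$ at $x$. Apply the argument with $\Sigma=\{0\}\subset R^7$ to
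\[
\Phi_6(x)-\Phi_6(x')\quad(x\in M_B,\ x'\in M,\ x'\neq x)
\qquad\mbox{and to}\qquad d\Phi_6(v)\;.
\]
Here $\dim Z$ is six and five, respectively. This proves (1).

For (2), add $\nabla\times{\bf A}$ to ${\bf B}$. In coordinates in which $\mu$ is Lebesgue measure, the value of $b$ and its traceless Jacobian matrix $L$ at a point can then be prescribed freely. The jets for which $b=0$ and $L$ has a zero or repeated eigenvalue have codimension four. So for some arbitrarily small ${\bf A}$ there are finitely many zeros, each with simple spectrum. At a zero $d\varphi_k=d\varphi\,L^k$. For an open dense set of $\varphi$ these covectors span at every zero, and $\varphi$ separates the zeros. Together with the previous paragraph, this makes $\Phi_6$ an embedding for a dense set of $\varphi$. Openness holds because embeddings are open in the $C^1$ topology. $\bullet$

\medskip
Subtracting a gradient makes ${\bf A}$ divergence-free and tangent to the boundary. Observability is therefore also generic among initial data for the Euler equations with a tracer.

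Recall that a Lagrangian invariant is a function constant along particle paths, and that a symmetry of $u$ is a spatial vector field $v$ with $\partial_tv+[u,v]=0$. The relabelling generators are the symmetries that preserve $\mu$ and the boundary.

\begin{theorem}
Let $\Phi_N$ be an embedding at $t=0$. Then

(1) It remains an embedding, and the particle paths are its level sets in space-time. The region ${\bf B}\neq0$ is covered by invariant open sets on each of which one of $\Omega_0,\dots,\Omega_N$ is symplectic.

(2) Every Lagrangian invariant is $F(\Phi_N)$ for a smooth time-independent $F$.

(3) Every symmetry of $u$, and in particular every relabelling generator, has the form
\begin{equation}
{\bf v}=\rho^{-1}\sum_{j<k\leq N}F_{jk}(\Phi_N)\,\nabla\varphi_j\times\nabla\varphi_k\;. \label{sym}
\end{equation}
Conversely, every such field is a symmetry.
\end{theorem}

{\bf Proof:} The first assertion follows from $\Phi_N(t,g_t(x))=\Phi_N(0,x)$. Where $b\neq0$ we have $(\varphi_1,\dots,\varphi_{N+1})=d\Phi_N(b)\neq0$, so by eq(\ref{ham}) the sets $\{\varphi_{k+1}\neq0\}$ give the cover.

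A smooth function on the compact submanifold $\Phi_N(M)$ extends to $R^{N+1}$. This gives (2) at $t=0$, and hence at all times. Since the $d\varphi_k$ span every cotangent space, a partition of unity expresses the two-form $\rho\,i(v)dV$ at $t=0$ as $\sum F_{jk}(\Phi_N)\,d\varphi_j\wedge d\varphi_k$. This is eq(\ref{sym}) at $t=0$. Both sides of eq(\ref{sym}) are transported by $g_t$, which proves (3). $\bullet$

\medskip
For generic data, then, the whole relabelling algebra is obtained from the frozen-in fields, as anticipated in \cite{g97}, and no additional symmetry is required.

\section{A Complete Family of Integral Invariants}

Let $\nu_N$ be the image of $\mu$ under $\Phi_N$. The $I_n$ are the moments of the compactly supported measure $\nu_3$, and they determine it by the Weierstrass theorem. Primes will mark objects built from a second set of data $a'$. We also introduce the Jacobian
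\[
W=\rho^{-1}\,\nabla\varphi_0\cdot(\nabla\varphi_1\times\nabla\varphi_2)\;.
\]

\subsection{Completeness}

\begin{theorem}
Suppose that $I_n(a)=I_n(a')$ for all $n$.

(1) If $a$ and $a'$ are observable, they are equivalent by a unique diffeomorphism.

(2) If $a$ is observable and $a'$ is arbitrary, there is a unique smooth map $g$ of $M$ onto itself which carries $\mu'$ to $\mu$ and $b'$ to $b$ and satisfies $\varphi\circ g=\varphi'$. Its Jacobian vanishes nowhere, so for closed $M$ it is a finite covering.

(3) If $a$ and $a'$ are weakly observable, their restrictions to $M_B$ and $M_{B'}$ are equivalent.
\end{theorem}

{\bf Proof:} We shall twice use the fact that the points where a smooth function $f$ vanishes, but not to infinite order, form a null set. This holds because they lie on the countably many hypersurfaces $\{\partial^\alpha f=0,\ d\,\partial^\alpha f\neq0\}$.

Let $\Phi_N$ be an embedding. We first show that $W$ vanishes only to finite order. Fix an interior point $x$, let $e^{sb}$ be the local flow of $b$, and put
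\[
\xi(s)=d(\varphi\circ e^{sb})_x\in T^*_xM\;,\qquad\mbox{so that}\qquad
\xi^{(k)}(s)=d(\varphi_k\circ e^{sb})_x\;.
\]
Since the flow preserves $\mu$, the function $W(e^{sb}x)$ is a non-zero constant times the Wronskian of the three components of $\xi$. The covectors $\xi(0),\dots,\xi^{(N)}(0)$ span $T_x^*M$. By Gaussian elimination there is a basis in which the components are $s^{k_i}(1+O(s))$ with $k_1<k_2<k_3\leq N$. Their Wronskian is
\[
(k_2-k_1)(k_3-k_1)(k_3-k_2)\,s^{k_1+k_2+k_3-3}(1+O(s))\;.
\]
Thus some derivative of $W$ of order less than $3N$ is non-zero at $x$.

It follows that $W\neq0$ almost everywhere, so $\nu_2$ is absolutely continuous. By Sard's theorem $\Phi'_2$ sends $\{W'=0\}$ to a null set. Since $\nu'_2=\nu_2$, we conclude that $W'\neq0$ almost everywhere as well.

Next we show that the higher measures agree. Cover the interior points of $\{W\neq0\}$ by countably many open sets on which $y=(y_0,y_1,y_2)=\Phi_2$ is a coordinate system. Do the same for $a'$, and put all these charts in one list. In the $j$th chart $\varphi_3$ (or $\varphi_3'$) is a function $f_j(y)$. The relations $b\varphi_k=\varphi_{k+1}$ give
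\begin{equation}
b=y_1\partial_{y_0}+y_2\partial_{y_1}+f_j\partial_{y_2}\;,\qquad
\varphi_{3+k}=(y_1\partial_{y_0}+y_2\partial_{y_1}+f_j\partial_{y_2})^kf_j\;. \label{jet}
\end{equation}
So $\varphi_{3+k}$ is a universal polynomial in $y$ and the derivatives of $f_j$ of order at most $k$.

Outside a null set of $y$, the equality $f_i(y)=f_j(y)$ forces all derivatives of $f_i$ and $f_j$ to agree at $y$. Outside that set, eq(\ref{jet}) therefore assigns to the point $(y,f_j(y))\in R^4$ values of $\varphi_0,\dots,\varphi_{N+1}$ that do not depend on $j$. This defines a single Borel map $\Psi$ such that
\[
\Phi_{N+1}=\Psi\circ\Phi_3\;,\qquad \Phi'_{N+1}=\Psi\circ\Phi'_3
\]
almost everywhere. Hence $\nu_3=\nu_3'$ implies $\nu_{N+1}=\nu'_{N+1}$.

The supports of these two measures are $\Phi_{N+1}(M)$ and $\Phi'_{N+1}(M)$. So
\[
g=\Phi_{N+1}^{-1}\circ\Phi'_{N+1}
\]
is smooth and onto, carries $\mu'$ to $\mu$, and satisfies $\varphi_k\circ g=\varphi_k'$ for $k\leq N+1$. Differentiating along $b'$ gives
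\[
d\varphi_k(dg\,b')=\varphi'_{k+1}=d\varphi_k(b\circ g)\qquad(k\leq N)\;,
\]
and so $dg\,b'=b\circ g$. Any map as in (2) satisfies $\Phi_N\circ g=\Phi'_N$, which proves uniqueness. For every closed ball $U$ we have $\mu(g(U))=\mu'(g^{-1}g(U))\geq\mu'(U)$. This would fail for small balls about a critical point of $g$, and (2) follows. If $a'$ is observable too, choose $N$ so that $\Phi'_N$ is also an embedding. Then $g$ is a diffeomorphism, which proves (1).

For (3), choose $N$ suitable for both data. The Wronskian argument gives $W\neq0$, and hence $\varphi_1\neq0$, almost everywhere on $M_B$. Off $M_B$ we have $\varphi_1=0$. So the image of $\mu|_{M_B}$ under $\Phi_3$ is the restriction of $\nu_3$ to $\{y_1\neq0\}$, and likewise for $a'$. The construction of $\Psi$ now shows that the images of $\mu|_{M_B}$ and $\mu'|_{M_{B'}}$ in $R^{N+2}$ coincide.

The map $\Phi_{N+1}$ sends a point to the $y_0$-axis exactly when ${\bf B}$ vanishes there. Removing this axis from the common support therefore leaves $\Phi_{N+1}(M_B)=\Phi'_{N+1}(M_{B'})$. Both maps are proper injective immersions into the complement of the axis, hence embeddings, and $g$ is obtained as before. $\bullet$

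\medskip
The coverings in (2) do occur. In a periodic box, the data $\rho(2{\bf x})$, $\frac12{\bf B}(2{\bf x})$, $\varphi(2{\bf x})$ have the same moments as $a$. Part (3), combined with proposition (1), applies to every frozen-in field, for example to a knotted vortex tube in an irrotational fluid. Only the scalar has to be generic.

\subsection{Optimality of the Order}

\begin{theorem}
Arbitrarily close to any observable $a$ there are observable data $a'$, not equivalent to $a$, with the following properties.

(1) The functions $\rho,\varphi_0,\varphi_1,\varphi_2$ are the same for $a$ and $a'$, and ${\bf B}'-{\bf B}$ is a curl. If $M$ is closed and ${\bf B}$ is a curl, the helicities agree too.

(2) $\int T\,d\mu$ is the same for $a$ and $a'$ whenever $T$ is an integrable scalar formed, in a diffeomorphism invariant way, from the data and their derivatives of order at most two.
\end{theorem}

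{\bf Proof:} Choose a non-zero polynomial $P(\varphi)=c_1\varphi+c_2\varphi^2$ with $\int P(\varphi)\varphi_2\,d\mu=0$. Keep $\rho$ and $\varphi$, and set
\[
{\bf B}'={\bf B}+\epsilon\,\nabla\times(P(\varphi)\nabla\varphi_1)
={\bf B}+\epsilon\,\frac{dP}{d\varphi}\,\nabla\varphi_0\times\nabla\varphi_1\;.
\]
The added field annihilates $\varphi_0$ and $\varphi_1$. Hence
\[
\varphi'_1=\varphi_1\;,\qquad\varphi_2'=\varphi_2\;,\qquad
\varphi_3'=\varphi_3+\epsilon\,\frac{dP}{d\varphi}\,W\;.
\]
The helicity changes by $2\epsilon\int P(\varphi)\varphi_2\,d\mu=0$. Since $W\neq0$ almost everywhere, $\int(\varphi_3')^2d\mu$ is a quadratic polynomial in $\epsilon$ with positive leading coefficient. For all small $\epsilon\neq0$ it differs from $\int\varphi_3^2\,d\mu$, so $a'$ is observable and not equivalent to $a$. This proves (1).

Almost every point is an interior point with $\varphi_1\neq0$ and $d\varphi_0\wedge d\varphi_1\neq0$. Near such a point $p$, let $z$ be the flow time of $b$ from the level surface of $\varphi$ through $p$. Let $x,y$ be area coordinates for the flux form on that surface, centred at $p$ and extended to be constant along $b$. After a linear unimodular change of $x,y$,
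\[
\mu=dx\,dy\,dz\;,\quad b=\partial_z\;,\quad
\varphi=\varphi_0(p)+\varphi_1(p)z+xz+\tfrac12\varphi_2(p)z^2+O(3)\;.
\]
So $T(p)$ depends only on $\Phi_2(p)$, and (2) follows from (1). $\bullet$

\subsection{Stability}

We measure the discrepancy between the invariants of $a$ and $a'$ by
\[
\Delta(a,a')=\sup\left\{\Big|\int F\,d\nu_3-\int F\,d\nu_3'\Big|\;:\;\|F\|_{C^2(R^4)}\leq1\right\}.
\]

\begin{theorem}
Let $M$ be closed and let $a$ be observable.

(1) Let ${\cal K}$ be a compact set of observable data, $k\geq0$ and $0<\theta<1$. There is a constant $C$ such that every $a'\in{\cal K}$ admits a diffeomorphism $g$ with
\begin{equation}
\|g^*a'-a\|_{C^k}\leq C\,\Delta(a,a')^\theta\;. \label{stab}
\end{equation}

(2) A variation of $a$ leaves all the $I_n$ stationary if and only if it is the Lie derivative of $a$ along a smooth vector field.
\end{theorem}

{\bf Proof:} The difficulty is that the hypersurface $\Phi_3(M)$ may have singularities and self-intersections. We shall find many pieces of it that are isolated from the rest, compare the data there, and interpolate. Fix $N$ such that $\Phi_N$ is an embedding. All exponents $K,K_1,\dots$ below depend only on $a$ and $N$. For a ball or interval $Q$, we write $\lambda Q$ for its concentric dilate.

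{\em Isolated pieces.} We claim that for small $r$ every ball $D\subset M$ of radius $r$ contains a point $x_*$ with the following property. There are a ball $Q$ centred at $\Phi_2(x_*)$ and an interval $J$ centred at $\varphi_3(x_*)$, both of radius at least $r^K$, such that $\Phi_2$ maps $U=\Phi_3^{-1}(Q\times J)$ diffeomorphically onto $Q$ and
\begin{equation}
|W|\geq r^K\ \mbox{ on }U\;,\qquad\varphi_3(U)\subset\tfrac15J\;. \label{piece}
\end{equation}

At every point some derivative of $W$ of order less than $3N$ is non-zero. By compactness and Taylor's formula, $|W|\geq r^{3N}$ somewhere in $\frac12D$. By the inverse function theorem, $\Phi_2(D)$ then contains a ball of radius $r^{7N}$.

Cover $\{|W|<\eta\}$ by $O(\eta^{-3})$ balls of radius $\eta$ centred in that set. At each centre $d\Phi_2$ has a singular value of size $O(\eta^{1/3})$. So the $\eta^2$-neighbourhood of the image of each ball has volume $O(\eta^{10/3})$, and the $\eta^2$-neighbourhood of $\Phi_2(\{|W|<\eta\})$ has volume $O(\eta^{1/3})$. Taking $\eta=r^{64N}$, we find a ball $Q_0\subset\Phi_2(D)$ of radius $\eta^2$ such that $|W|\geq\eta$ on all of $\Phi_2^{-1}(Q_0)$.

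Over $Q_0$ the map $\Phi_2$ is a covering. Let $x_1(y),\dots,x_p(y)$ be its inverse branches and put $f_j=\varphi_3\circ x_j$. Each sheet has volume at least $c\eta^6$, so $p\leq C\eta^{-6}$. The derivatives of the branches, up to any fixed order, are bounded by a power of $1/\eta$. By the inverse function theorem, $x_i(y)$ and $x_j(y)$ are at distance at least $c\eta$ for $i\neq j$. The same holds, with another $c$, for their images under the embedding $\Phi_N$. By eq(\ref{jet}), at each point of $Q_0$ some derivative of $f_i-f_j$ of order at most $N$ is then bounded below by a power of $\eta$.

We now use the sublevel set estimate \cite{ccw}: if $|f^{(l)}|\geq\lambda$ on an interval, with $l\geq1$, then $\{|f|\leq\kappa\}$ has measure at most $C_l(\kappa/\lambda)^{1/l}$. Cover $\frac12Q_0$ by cubes whose side is a power of $\eta$, so small that on each cube $f_i-f_j$ or one of its directional derivatives of order at most $N$ stays bounded below by a power of $\eta$. Applying Fubini's theorem and summing over cubes and pairs, we get
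\[
{\rm vol}\,\{y\in\tfrac12Q_0:\ |f_i(y)-f_j(y)|\leq\kappa\mbox{ for some }i\neq j\}\leq\eta^{-K_1}\kappa^{1/N}\;.
\]
If $\kappa$ is a sufficiently high power of $\eta$, there is thus a point $y_*\in\frac12Q_0$ at which the values $f_j(y_*)$ are more than $\kappa$ apart. Let $x_*$ be a preimage of $y_*$ in $D$. Give $J$ the radius $\kappa/2$. Give $Q\subset Q_0$ a radius that is a power of $\eta$, so small that $|f_j-f_j(y_*)|<\kappa/10$ on $Q$ for all $j$. This proves the claim.

{\em Comparison of nearby data.} Let $\pi$ be the projection of a tubular neighbourhood of $\Phi_N(M)$ onto $M$, so that $\pi\circ\Phi_N={\rm id}$. For $a'$ near $a$ the map $\pi\circ\Phi'_N$ is a diffeomorphism. Pulling $a'$ back by its inverse, we may assume that $\pi\circ\Phi_N'={\rm id}$. We call such data normalized.

Let $a'$ be normalized and lie in a fixed bounded subset of $C^\infty$, and let $\delta=\|a'-a\|_{C^0}>0$ be small. The interpolation inequalities for $C^m$ norms give
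\begin{equation}
\|a'-a\|_{C^m}\leq C\delta^{1-\epsilon} \label{interp}
\end{equation}
for each $m$ and each $\epsilon>0$. From here on the constants $C$ may depend on $m$, $\epsilon$ and the bounded set.

Put $r=\delta^{2\epsilon}$ and take an isolated piece, with inverse branch $x(y)$. If $\epsilon$ is small, then $\delta^{1-\epsilon}$ is much smaller than the fixed powers of $r$ that describe this piece. Hence $\Phi_2'$ is a diffeomorphism of $U$ onto a set containing $\frac12Q$, with inverse $x'(y)$, and
\[
(\Phi_3')^{-1}(\tfrac12Q\times\tfrac12J)\subset U\;,\qquad\varphi'_3(U)\subset\tfrac14J\;.
\]
Inside $\frac12Q\times\frac12J$ the measures $\nu_3$ and $\nu_3'$ are therefore carried by single graphs $y_3=f(y)$ and $y_3=f'(y)$. Their densities with respect to $dy$ are $\sigma=1/|W\circ x|$ and $\sigma'=1/|W'\circ x'|$. The pair $G=(\sigma'-\sigma,\ \sigma'f'-\sigma f)$ satisfies
\[
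\|G\|_{C^{N+2}(\frac12Q)}\leq Cr^{-K_2}\delta^{1-\epsilon}\;,\qquad
\Big|\int G\psi\,dy\Big|\leq Cr^{-K_2}\Delta\,\|\psi\|_{C^2}
\]
for all $\psi$ supported in $\frac12Q$. The first bound follows from eqs(\ref{piece}), (\ref{interp}) and the chain rule. For the second, take $F=\psi(y)\chi(y_3)$ and $F=y_3\psi(y)\chi(y_3)$ in the definition of $\Delta$, where $\chi$ is supported in $\frac12J$ and equals one on $\frac14J$.

Comparing $G$ with its mollification at a scale $\tau<r^K/4$ gives
\[
\|G\|_{C^{N+1}(\frac14Q)}\leq Cr^{-K_2}\left(\tau^{-N-6}\Delta+\tau\delta^{1-\epsilon}\right).
\]
The densities $\sigma,\sigma'$ are bounded below, and the derivatives of $\sigma,\sigma',f,f',x,x'$ are bounded by powers of $1/r$. So, at the cost of a larger exponent $K_2$, the same bound holds for $f'-f$. By eq(\ref{jet}) it holds for $\Phi_N'\circ x'-\Phi_N\circ x$ in $C^1$. Applying $\pi$ and using the normalization, it holds for $x'-x$ in $C^1$, in a chart about $x_*$.

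The data $a$ are the image under $x$ of the measure $\sigma\,dy$, the vector field in eq(\ref{jet}) and the function $y_0$, and similarly for $a'$. Therefore
\[
|a'-a|(x_*)\leq Cr^{-K_3}\left(\tau^{-N-6}\Delta+\tau\delta^{1-\epsilon}\right)
\]
for some $K_3\geq K$. Every point of $M$ is within $r$ of some $x_*$. Choosing $\tau=r^{K_3+1}$ and using eq(\ref{interp}) with $m=1$, we obtain
\[
\delta\leq Cr^{-K_4}\Delta+Cr\delta^{1-\epsilon}
=C\delta^{-2\epsilon K_4}\Delta+C\delta^{1+\epsilon}\;.
\]
For small $\delta$ the last term is absorbed, leaving $\delta^{1+2\epsilon K_4}\leq C\Delta$. Since $K_4$ does not depend on $\epsilon$, this and eq(\ref{interp}) prove eq(\ref{stab}), with $g={\rm id}$, for normalized data near $a$.

{\em Conclusion.} If (1) failed, there would be $a_l\in{\cal K}$ with
\[
\inf_g\|g^*a_l-a\|_{C^k}>l\,\Delta(a,a_l)^\theta\;,\qquad l=1,2,\dots
\]
The left side is bounded, so $\Delta(a,a_l)\to0$. A subsequence converges to observable data with the same moments as $a$. By proposition (3), after applying one fixed diffeomorphism we may assume that $a_l\to a$. The normalized data then also converge to $a$, which contradicts the estimate just proved.

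For (2), Lie derivatives clearly leave the $I_n$ stationary. Conversely, let $a_s=a+s\dot a$ in the variables $(\rho,{\bf B},\varphi)$, and suppose the moments are stationary at $s=0$. Polynomials are dense in $C^1$ on compact boxes, so every $\int F\,d\nu_3$ with $F\in C^2$ is stationary. Taylor's formula gives $\Delta(a,a_s)=O(s^2)$. The normalizing diffeomorphisms $h_s$ depend smoothly on $s$, with $h_0={\rm id}$, and the estimate with $\theta=2/3$ gives $h_s^*a_s-a=O(|s|^{4/3})$. Differentiating at $s=0$ yields $\dot a=-{\cal L}_\zeta a$ with $\zeta=\partial_sh_s|_{s=0}$. $\bullet$

\section{Coadjoint Orbits of Magnetohydrodynamics}

Let $M$ be closed. A state of an ideal compressible conducting fluid is a pair $({\bf u},a)$, where $\varphi$ is now the specific entropy. The equations of motion are Lie-Poisson equations for the semidirect product of the diffeomorphism group with the vector space dual to the mass density, entropy density and magnetic field \cite{mg,mrw}. We use the full diffeomorphism group, with ${\bf B}$ treated as a vector density.

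The coadjoint action is generated by two kinds of transformations. Diffeomorphisms act on $a$ and on the one-form ${\bf u}\cdot d{\bf x}$. The vector space fixes $a$ and adds to the velocity a field of the form
\begin{equation}
\nabla s+\lambda\nabla\varphi+\rho^{-1}(\nabla\times{\bf G})\times{\bf B} \label{shift}
\end{equation}
with arbitrary $s$, $\lambda$ and ${\bf G}$. This is also the form of the Clebsch representation in magnetohydrodynamics \cite{zk}. A Casimir is a function of the state that is invariant under the identity component of the group.

\begin{theorem}
(1) If $a$ is observable, every vector field on $M$ has the form (\ref{shift}) with globally defined smooth potentials.

(2) Two states with observable data lie on the same coadjoint orbit if and only if their invariants $I_n$ agree. The tangent space to such an orbit is the common kernel of the differentials $dI_n$.

(3) Every Casimir that is continuous on the space of all states is independent of the velocity.
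\end{theorem}

{\bf Proof:} With $\gamma={\bf G}\cdot d{\bf x}$, the one-form corresponding to (\ref{shift}) is $ds+\lambda\,d\varphi+i(b)d\gamma$. By Cartan's formula, these forms include all the forms $\lambda\,d\varphi+{\cal L}_b\gamma$. Since $\Phi_N$ is an immersion, any one-form can be written as $\sum_{k\leq N}p_k\,d\varphi_k$ with smooth $p_k$. Repeated use of the identity
\[
p\,d\varphi_k={\cal L}_b(p\,d\varphi_{k-1})-b(p)\,d\varphi_{k-1}
\]
turns this sum into $\lambda\,d\varphi+{\cal L}_b\gamma$ with
\[
\lambda=\sum_{k=0}^N(-b)^kp_k\;,\qquad
\gamma=\sum_{k=1}^N\sum_{j=0}^{k-1}\left((-b)^jp_k\right)d\varphi_{k-1-j}\;.
\]
This proves (1).

By (1), the orbit of $({\bf u},a)$ consists of all states whose data are equivalent to $a$, with arbitrary velocity. So (2) follows from propositions (3) and (5). A Casimir takes the same value at $({\bf u},a)$ and $(0,a)$ whenever $a$ is observable. Such $a$ are dense by proposition (1), and (3) follows by continuity. $\bullet$

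\medskip
Only the identity fixes observable data. Each orbit in (2) therefore splits into symplectic leaves, that is, orbits of the identity component, with one leaf for each isotopy class of diffeomorphisms of $M$.

\section{Discussion and Conclusions}

Iterating the symplectic construction of \cite{g97} three times gives enough invariants to classify generic frozen-in data, and no local integral invariants of lower order can do so. For a generic Euler flow with a tracer, the numbers (\ref{mom}) determine the vorticity up to a volume preserving diffeomorphism. Up to that diffeomorphism, which may reverse orientation, they thus determine the knots, links and invariant tori formed by the vortex lines. On a closed manifold they determine the helicity up to sign.

The scalar is essential here. Without it the only regular invariants are functions of the helicities \cite{ept,kpy}, and our results do not classify vorticity fields on their own. They also do not cover special data such as those with ${\bf B}\cdot\nabla\varphi\equiv0$, for which the hierarchy terminates. In non-isentropic magnetohydrodynamics the scalar is part of the physical state, so the classification applies to an open dense subset of the whole phase space.

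\end{document}
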